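\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\git}{/\!\!/}

\begin{document}
\title[Boundedness of almost homogeneous $\mathbb Q$-Fano varieties]{Boundedness of almost homogeneous $\mathbb Q$-Fano varieties with K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional K-semistable $\mathbb Q$-Fano variety on which an algebraic group has an open orbit, with connected or spherical isotropy group. We prove that the center of $\Aut^0(X)$ contains a torus $T$ such that $X\git T$ lies in a bounded family depending only on $n$. No bound on the volume or on the singularities is assumed. An analogous statement holds for K\"ahler-Ricci solitons. As an application, in each dimension there are only finitely many spherical K\"ahler-Einstein $\mathbb Q$-Fano varieties with semisimple automorphism group.
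\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex linear algebraic group. Let $X$ be an $n$-dimensional \emph{$\mathbb Q$-Fano variety}, that is, a normal projective variety with klt singularities and ample $-K_X$. We call $X$ \emph{almost homogeneous} if $G$ acts on it with an open orbit $O=G/H$. It is \emph{spherical} if $G$ is reductive and a Borel subgroup already has an open orbit. Toric varieties and bi-equivariant compactifications of reductive groups are spherical. If $X$ admits a (singular) K\"ahler-Einstein metric, then it is K-semistable \cite{Ber}.

The general boundedness theorems for $\mathbb Q$-Fano varieties need a numerical hypothesis. Birkar \cite{Bir2}, and earlier Alexeev-Brion \cite{AB} in the spherical case, bound the log discrepancies from below. Jiang \cite{Jia} proved that K-semistable $\mathbb Q$-Fano varieties are bounded once the volume is bounded from below. For group compactifications, Li-Li removed every such hypothesis. They estimated the barycenter in the criterion of Delcroix \cite{Del} and Li-Tian-Zhu \cite{LTZ}, and obtained:

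\begin{theo}[\cite{LL}]\label{LL}
A fixed semisimple group has only finitely many bi-equivariant $\mathbb Q$-Fano compactifications with a K\"ahler-Einstein metric.
\end{theo}

They also observed that this fails for a two-dimensional torus. One is led to ask whether tori are the only cause of unboundedness. We show that they are, uniformly in the dimension, for arbitrary $G$, and whether or not $X$ is described by a polytope. We need one condition on the component group of $H$.

\begin{defi}
The space $G/H$ is \emph{untwisted} if every subtorus of $N_G(H^0)/H^0$ which is normalized by $H$ is centralized by $H$.
\end{defi}

This holds if $H$ is connected. It holds for all spherical spaces, since $N_G(H^0)/H^0$ is then diagonalizable \cite[Section 5]{BP}. It also holds if $H$ normalizes no nontrivial subtorus, as for the icosahedral subgroup of $SL_2(\mathbb C)$.

For a torus $T\subset \Aut(X)$, we denote by $X\git T$ the GIT quotient and by $\Delta_T$ the moment polytope, both for the canonical linearization of $-K_X$. The volume $|\Delta_T|$ is normalized by the character lattice, and is $1$ if $T$ is trivial. A nonzero one-parameter subgroup $\lambda$ of $T$ defines a valuation $v_\lambda$. We write $A_X$ for the log discrepancy.

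\begin{theo}\label{main}
For every $n$ there are $\epsilon>0$, $C>0$ and a bounded family $\mathcal Z_n$ of projective varieties with the following property. Let $X$ be an $n$-dimensional K-semistable almost homogeneous $\mathbb Q$-Fano variety with untwisted open orbit. Then the center of $\Aut^0(X)$ contains a torus $T$ such that:
\begin{itemize}
\item[(1)] $X\git T$ has dimension $n-\dim T$ and belongs to $\mathcal Z_n$;
\item[(2)] if $E$ is a prime divisor over $X$ with $A_X(E)<\epsilon$, then $\ord_E=v_\lambda$ for a one-parameter subgroup $\lambda$ of $T$;
\item[(3)] $C^{-1}|\Delta_T|\leq(-K_X)^n\leq C|\Delta_T|$.
\end{itemize}
\end{theo}

In particular, small volume forces $X$ to have a central $\mathbb C^*$-symmetry. This resembles the appearance of local symmetries in Riemannian collapsing \cite{CFG}. Here there is no curvature bound, and the symmetry is global and exact.

\begin{coro}\label{finite}
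Fix $n$. The varieties in Theorem \ref{main} for which the center of $\Aut^0(X)$ contains no $\mathbb C^*$ form a bounded family. Up to isomorphism, only finitely many of them are spherical.
\end{coro}

The corollary applies when $\Aut^0(X)$ is semisimple, and when $N_G(H)/H$ contains no $\mathbb C^*$. It thus covers compactifications of all symmetric spaces of semisimple groups and of all unipotent groups. It also covers one-sided compactifications of groups, which have arbitrary complexity, as long as $\Aut^0(X)$ has no central $\mathbb C^*$.

\begin{rem}\label{sharp}
None of the hypotheses can be dropped.
\begin{itemize}
\item[(a)] Without stability, $SO_4(\mathbb C)$ has infinitely many $\mathbb Q$-Fano compactifications \cite{LL}.
\item[(b)] The surfaces $X_{8k+4}\subset\mathbb P(2,2k+1,2k+1,4k+1)$, which have no open orbit, are K\"ahler-Einstein with finite automorphism group \cite{JK,CPS}. Their volumes tend to $0$.
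\item[(c)] Let the binary dihedral group $\Gamma_k\subset SL_2(\mathbb C)$ of order $4k\geq8$ act from the right on $\mathbb P^3=\mathbb P(\mathrm{Mat}_2)$. The action of $\Gamma_k/\pm1$ is free in codimension one. Hence $\mathbb P^3/\Gamma_k$ is K\"ahler-Einstein, has volume $32/k$, and has $\Aut^0=PGL_2(\mathbb C)$. Its open orbit $SL_2(\mathbb C)/\Gamma_k$ is twisted.
\end{itemize}
A weaker statement, valid for every $H$, is given in Proposition \ref{twisted}.
\end{rem}

The work \cite{LTZ,LL} was motivated by limits of the K\"ahler-Ricci flow, which are solitons. The structure theorem holds for these as well.

\begin{theo}\label{soliton}
Let $X$ be an $n$-dimensional almost homogeneous $\mathbb Q$-Fano variety with untwisted open orbit. Suppose that $X$ admits a (singular) K\"ahler-Ricci soliton, whose vector field generates a torus $S$ commuting with $G$. Then there is a torus $T$ with $S\subset T\subset\Aut(X)$, commuting with $G$, for which (1) and (2) of Theorem \ref{main} hold. Again $\epsilon$ and $\mathcal Z_n$ depend only on $n$.
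\end{theo}

We prove Theorems \ref{main} and \ref{soliton} in Sections 3--4. The main external inputs are Birkar's theorems on complements and on boundedness. We first show that the fibers in $O$ of an anti-pluricanonical map of bounded degree are tori. This uses Demazure's map $p\mapsto\mathfrak g_p$ (cf. \cite{Bri}) and the known fact that a log Calabi-Yau pair has no $\mathbb G_a$-symmetry (cf. \cite{Hu}). The resulting torus acts on $O$, and the difficulty is to extend its action to $X$. Stability lets us complete any section of bounded degree to a complement of bounded index. Together with the integrality of orders of vanishing, this shows that the torus preserves every boundary divisor. Section 5 contains the applications.

\section{Preliminary}

\subsection{Anticanonical tensors}
Let $\mathbb K$ be a function field of transcendence degree $n$ over $\mathbb C$. By a \emph{valuation} we mean $v=e\ord_E$, where $e$ is a positive integer and $E$ is a prime divisor on a normal model $Y$. By Abhyankar's inequality, the restriction of $v$ to a subfield containing $\mathbb C$ is either trivial or of the same kind.

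A derivation $\zeta$ of $\mathbb K$ is \emph{$v$-logarithmic} if $v(\zeta f)\geq v(f)$ for all $f$. Equivalently, $\zeta$ is regular and tangent to $E$ at its generic point. These derivations form a free module of rank $n$ over the valuation ring. Its dual $\Lambda_v$ is the module of logarithmic $1$-forms, and contains $d\log f$ for all $f\in\mathbb K^*$.

A \emph{tensor of degree $k$} is a nonzero element $s$ of $(\wedge^n\mathrm{Der}_{\mathbb C}\mathbb K)^{\otimes k}$. Let $\ell_v(s)$ be $e$ times the order of $s$ along $E$, as a rational section of $-k(K_Y+E)$. This is an integer, and
$$\ell_v(fs)=v(f)+\ell_v(s),\qquad \ell_v(ss')=\ell_v(s)+\ell_v(s').$$
We say that $s$ is \emph{lc} if $\ell_v(s)\leq0$ for all $v$. By the logarithmic ramification formula, an lc tensor remains lc in any finite extension of $\mathbb K$.

For a $\mathbb Q$-Fano variety $X$, put $R_k=H^0(X,-kK_X)$ and $R=\bigoplus_k R_k$. If $0\neq s\in R_k$ has divisor $D_s$, then
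\begin{align}\label{ell}
\ell_v(s)=v(D_s)-kA_X(v)\geq -kA_X(v).
\end{align}
Thus $s$ is lc exactly when the pair $(X,\frac1kD_s)$ is log canonical.

\begin{lem}\label{Ga}
A tensor which is invariant under a nontrivial $\mathbb G_a$-action on a model of $\mathbb K$ is not lc.
\end{lem}
\begin{proof}
By Rosenlicht's theorem $\mathbb K=F(t)$, where $\mathbb G_a$ fixes $F$ and translates $t$. An invariant tensor of degree $k$ is $\sigma\otimes\partial_t^k$, with $\sigma$ a tensor of $F$. With $u=1/t$ we have $\partial_t=-u\cdot u\partial_u$. So $\ell_v=k>0$ for $v=\ord_{u=0}$.
\end{proof}

We will use the following two theorems of Birkar.

\begin{theo}\label{birkar}
Consider projective klt pairs $(Z,B)$ of dimension at most $n$, with $B\geq0$ and $-(K_Z+B)$ ample.
\begin{itemize}
\item[(1)] {\rm(\cite[Theorem 1.7]{Bir1})} Suppose that the coefficients of $B$ have the form $1-\frac j{be}$, with integers $0\leq j\leq b$ and $e\geq1$. There is an integer $I=I(n,b)>0$ and a divisor $B^+\geq B$ such that $(Z,B^+)$ is log canonical and $I(K_Z+B^+)\sim0$.
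\item[(2)] {\rm(\cite[Theorem 1.1]{Bir2})} If all log discrepancies of $(Z,B)$ are at least $\epsilon>0$, then $Z$ belongs to a bounded family depending only on $n$ and $\epsilon$.
\end{itemize}
\end{theo}

\subsection{Torus actions}
Let a torus $T$ of dimension $r$ act faithfully on a model of $\mathbb K$. Put $F=\mathbb K^T$ and $d=n-r$. Then $\mathbb K=F(x_1,\dots,x_r)$, where the $x_j$ are eigenfunctions whose weights form a basis of the character lattice. The fields $\zeta_j=x_j\partial/\partial x_j$ span $\mathfrak t$. For a nonzero one-parameter subgroup $\lambda$, define
$$v_\lambda\Big(\sum_\chi f_\chi x^\chi\Big)=\min\{\langle\lambda,\chi\rangle\,|\,f_\chi\neq0\},\qquad f_\chi\in F.$$
A $T$-invariant tensor of degree $k$ can be written $s=\sigma\otimes(\zeta_1\wedge\dots\wedge\zeta_r)^k$, with $\sigma$ a tensor of $F$. For a valuation $w$ of $F$ we put $\ell_w(s)=\ell_w(\sigma)$. If $w$ is trivial, we put $\ell_w(s)=0$.

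\begin{lem}\label{delta}
Let $v$ be a valuation of $\mathbb K$ and $w=v|_F$. There is an integer $\delta\geq0$ such that
\begin{align}\label{delta-eq}
\ell_v(s)=\ell_w(s)-k\delta
\end{align}
for every $T$-invariant tensor $s$ of degree $k$. Moreover:
\begin{itemize}
\item[(1)] $\delta=0$ if and only if $\mathfrak t$ consists of $v$-logarithmic derivations;
\item[(2)] if $\delta=0$ and $w$ is trivial, then $v=v_\lambda$ for some $\lambda$;
\item[(3)] $s$ is lc if and only if $\sigma$ is lc.
\end{itemize}
\end{lem}
\begin{proof}
If $w$ is nontrivial, choose a uniformizer $z_1\in F$ and units $z_2,\dots,z_d\in F$ with algebraically independent residues. The forms $d\log z_i$ are then a basis of $\Lambda_w$. If $w$ is trivial, let $z_1,\dots,z_d$ be any transcendence basis of $F$. In both cases the $d\log z_i$ are linearly independent in $\Lambda_v/\mathfrak m_v\Lambda_v$. To see this, take first the residue along $E$, and then the restriction to $E$.

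Put
$$\Omega=d\log z_1\wedge\dots\wedge d\log z_d\wedge d\log x_1\wedge\dots\wedge d\log x_r,\qquad\delta=-\ell_v(\Omega^{-1}).$$
All factors lie in $\Lambda_v$. Hence $\delta\geq0$, with equality exactly when they form a basis of $\Lambda_v$. An invariant tensor is $s=f\Omega^{-k}$ with $f\in F$, and $\ell_w(s)=w(f)$. This gives \eqref{delta-eq}.

If the factors form a basis, then the $\zeta_j$ belong to the dual basis and are logarithmic. Conversely, suppose that the $\zeta_j$ are logarithmic. Pairing with them shows that a linear relation modulo $\mathfrak m_v$ cannot involve the $d\log x_j$. So there is no relation, and (1) follows.

For (2), each term of $f=\sum f_\chi x^\chi$ is obtained from $f$ by applying a polynomial in the $\zeta_j$ with constant coefficients. Hence $v(f)=\min v(f_\chi x^\chi)$. For (3), use \eqref{delta-eq} and the fact that $\ord_P$ extends with $\delta=0$, namely to $\ord_{P\times T}$.
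\end{proof}

Now let $T\subset\Aut(X)$, with $X$ a $\mathbb Q$-Fano variety. We say that $s\in R_k$ has weight $\chi$ if $s/x^\chi$ is invariant. The polytope $\Delta_T$ is the convex hull of the points $\chi/k$ that occur, and $X\git T=\operatorname{Proj}R^T$. Such quotients are known to be of Fano type \cite{BGLM}. We need the following precise form of this fact.

\begin{lem}\label{quotient}
We have $A_X(v_\lambda)=-\min_{\Delta_T}\lambda$, the origin is interior to $\Delta_T$, and $Z=X\git T$ has function field $F$. There is a $\mathbb Q$-divisor $B_Z$ on $Z$ with the following properties.
\begin{itemize}
\item[(1)] $L=-(K_Z+B_Z)$ is ample. An invariant tensor $s$ of degree $k$ lies in $R_k$ if and only if $D^Z_s:=\dv\sigma-kB_Z\geq0$.
\item[(2)] For sufficiently divisible $k$, we have $kA_{Z,B_Z}(w)=-\min_{0\neq s\in R^T_k}\ell_w(s)$.
\item[(3)] For each prime divisor $P$ over $Z$ there are a prime divisor $E$ over $X$ and an integer $e\geq1$ such that
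$$A_X(E)=eA_{Z,B_Z}(P),\qquad \ord_E(D_s)=e\ord_P(D_s^Z)\quad(0\neq s\in R_k^T).$$
If $P$ lies on $Z$, then $E$ lies on $X$.
\end{itemize}
In particular, $(Z,B_Z)$ is klt, with coefficients of the form $1-1/e$.
\end{lem}
\begin{proof}
If $s$ has weight $\chi$, then $\ell_{v_\lambda}(s)=\langle\lambda,\chi\rangle$ by Lemma \ref{delta}. For divisible $k$, the space $R_k$ is base point free and spanned by eigenvectors. So \eqref{ell} gives the formula for $A_X(v_\lambda)$. Since $X$ is klt, the origin is interior to $\Delta_T$.

An element of $F$ is a ratio $s/s'$ of eigenvectors of the same degree and the same weight $\chi$. Some eigenvector $s''$ has weight $-j\chi$ with $j\geq1$. After multiplication by $(s')^{j-1}s''$, both $s$ and $s'$ become invariant. Hence $\mathbb C(Z)=F$.

For divisible $k$ we have $R_k^T=H^0(Z,\mathcal O_Z(k))$, with $\mathcal O_Z(k)$ very ample. The difference between $\dv\sigma$ and the zero divisor of $s$ as a section of $\mathcal O_Z(k)$ is independent of $s$. We define it to be $kB_Z$. This gives (1) for divisible $k$, and for all $k$ by taking powers. As in \eqref{ell},
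\begin{align}\label{ellZ}
\ell_w(s)=w(D^Z_s)-kA_{Z,B_Z}(w),
\end{align}
and (2) follows from base point freeness.

For (3), let $Z'\to Z$ be a normal birational model containing $P$, with $Z'=Z$ if $P$ lies on $Z$. The map $X^{ss}\times_ZZ'\to Z'$ is a good quotient, so it sends closed $T$-stable subsets to closed subsets. Therefore the normalization $Y$ of its main component maps onto $Z'$. Pulling back a local equation of $P$, we find a $T$-stable prime divisor $E\subset Y$ which dominates $P$. Write $\ord_E|_F=e\ord_P$. By Lemma \ref{delta}, $\ell_{\ord_E}=e\,\ell_{\ord_P}$ on invariant tensors. The center of $E$ meets $X^{ss}$, so $\ord_E(D_s)=0$ for some $s\in R_k^T$ when $k$ is divisible. Now \eqref{ell} and (2) give $A_X(E)=eA_{Z,B_Z}(P)$. The second identity follows from \eqref{ellZ}.
\end{proof}

\subsection{Weighted K-semistability}\label{weighted}
Let $S\subset\Aut(X)$ be a torus, possibly trivial. Order the weights lexicographically, and refine by a flag valuation of $\mathbb C(X)^S$. This defines a valuation $\nu$ on $R$ with an Okounkov body $\square\subset\mathbb R^n$ \cite{LM}. We have $(-K_X)^n=n!\,|\square|$, and the first coordinates give a linear surjection $y:\square\to\Delta_S$.

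An $S$-invariant valuation $v$ has a concave transform $G_v:\square\to\mathbb R_{\geq0}$ \cite{BC}. It is concave and satisfies $G_v(\nu(s)/k)\geq v(D_s)/k$ for $0\neq s\in R_k$. Given a positive continuous function $g$ on $\Delta_S$, we call $X$ \emph{$g$-K-semistable} if
\begin{align}\label{gK}
\int_\square G_v\,g(y)\leq A_X(v)\int_\square g(y)
\end{align}
for all $S$-invariant $v$. For trivial $S$, this is the valuative criterion for K-semistability (cf. \cite{BJ}). If $X$ admits a K\"ahler-Ricci soliton whose vector field generates $S$, then \eqref{gK} holds with $g$ the exponential of a linear function \cite{HL}.

Only the following consequence of stability will be used.

\begin{defi}
Let $c\geq2$ be an integer. The pair $(X,S)$ is \emph{$c$-balanced} if $v(D_s)<ckA_X(v)$ for all $k\geq1$, all $0\neq s\in R_k^S$ and all valuations $v$.
\end{defi}

For trivial $S$, the next lemma is a weak form of the bound $\alpha(X)\geq\frac1{n+1}$ of Fujita-Odaka \cite[Theorem 3.5]{FO}.

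\begin{lem}\label{balanced}
If $X$ is $g$-K-semistable and $\log g$ is concave, then $(X,S)$ is $3(n+1)$-balanced.
\end{lem}
\begin{proof}
Let $\mathbb E$ be the expectation for the probability measure on $\square$ proportional to $g(y)$. Since $G_{v_\lambda}=A_X(v_\lambda)+\langle\lambda,y\rangle$, condition \eqref{gK} gives $\mathbb E[y]=0$. Hence $\mathbb E[\log g(y)]\leq\log g(0)$.

Let $0\neq s\in R_k^S$ and $p=\nu(s)/k$, so that $y(p)=0$. Put $t=\frac n{n+1}$. The homothety $q\mapsto tq+(1-t)p$ maps $\square$ into itself, and $G_v\geq(1-t)G_v(p)$ on its image. Also $g(ty)\geq g(y)^tg(0)^{1-t}$. For $S$-invariant $v$, Jensen's inequality gives
$$A_X(v)\geq\mathbb E[G_v]\geq t^n(1-t)G_v(p)\,\mathbb E\big[(g(0)/g(y))^{1-t}\big]\geq t^n(1-t)\frac{v(D_s)}k.$$
Since $t^n>1/3$, the required inequality holds for invariant $v$. An $S$-equivariant log resolution of $(X,D_s)$ then gives it for all $v$.
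\end{proof}

\section{Torus fibration of the open orbit}

In Sections 3--4, $X$ is almost homogeneous with open orbit $O=G\cdot o=G/H$. We fix a torus $S\subset\Aut(X)$ commuting with $G$, and assume that $(X,S)$ is $c$-balanced. All constants depend only on $n$ and $c$.

Put $V_k=R_k^S$, which is a $G$-module. For $\xi_1,\dots,\xi_n\in\mathfrak g$, viewed as vector fields on $X$, the section $\xi_1\wedge\dots\wedge\xi_n$ lies in $V_1$. We call such sections \emph{wedge sections}. They have no common zero on $O$, and they are the Pl\"ucker coordinates of the map $p\mapsto\mathfrak g_p$.

\begin{lem}\label{complete}
For every $m\geq1$ there are an integer $q\geq1$ and a multiple $m'$ of $m$, depending only on $n,c,m$, with the following property. For each $0\neq s\in V_m$ there is $0\neq s'\in V_{m'}$ such that $s^qs'$ is lc.
\end{lem}
\begin{proof}
Apply Lemma \ref{quotient} to $S$, and let $Z=X\git S$. If $Z$ is a point, then every invariant tensor is lc by Lemma \ref{delta}, and any $s'$ will do. Otherwise put
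$$B=B_Z+\frac1{cm}D^Z_s.$$
By Lemma \ref{quotient} (3) and the balanced condition, $(Z,B)$ is klt. The coefficient of a prime divisor $P\subset Z$ in $B$ is
$$1-\frac1e\Big(1-\frac{\ord_E(D_s)}{cm}\Big),$$
where $E$ is a prime divisor on $X$, so that $\ord_E(D_s)$ is an integer. Moreover $-(K_Z+B)\sim_{\mathbb Q}(1-\frac1c)L$ is ample.

Theorem \ref{birkar} (1), with $b=cm$, gives $B^+\geq B$. After passing to a multiple we may take $I=qcm$. Then $qcmB^+=\dv\tau$ for an lc tensor $\tau$ on $Z$ of degree $qcm$. The tensor $\sigma'=\tau/\sigma^q$ has degree $m'=q(c-1)m$, and
$$\dv\sigma'\geq qcmB_Z+qD_s^Z-q(D_s^Z+mB_Z)=m'B_Z.$$
So $\sigma'$ defines an element $s'\in V_{m'}$. By Lemma \ref{delta} (3), $s^qs'$ is lc.
\end{proof}

Applying this to a wedge section, we get $N=N(n,c)$ such that $V_N$ contains an lc section. For each multiple $m$ of $N$, consider the $G$-equivariant morphism
$$\phi_m:O\longrightarrow\mathbb P(V_m^*),$$
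and let $H_m\supset H$ be the stabilizer of $\phi_m(o)$.

\begin{prop}\label{tori}
The group $H^0$ is normal in $H_m$, and $H_m^0/H^0$ is a torus. If $O$ is untwisted, there is a torus $T_m\subset N_G(H)/H$ such that:
\begin{itemize}
\item[(1)] the $T_m$-orbits in $O$ are the connected components of the fibers of $\phi_m$;
\item[(2)] $T_m$ fixes every element of $V_m$;
\item[(3)] $S\subset T_{m'}\subset T_m$ whenever $m$ divides $m'$.
\end{itemize}
\end{prop}
\begin{proof}
The space $V_m$ contains all products of $m$ wedge sections. Hence $p\mapsto\mathfrak g_p$ is constant on the fibers of $\phi_m$. So $H_m$ normalizes $\mathfrak h$, and therefore $H^0$.

The group $W=H_m^0/H^0$ acts freely from the right on the finite cover $G/H^0$ of $O$. This action commutes with $G$, so it fixes the pull-back of a wedge section $s_0\neq0$. It also fixes the functions $s/s_0^m$ for $s\in V_m$, as these factor through $\phi_m$. Thus $W$ fixes the pull-back of every element of $V_m$. One of these is lc. By Lemma \ref{Ga}, the connected linear algebraic group $W$ contains no $\mathbb G_a$, so it is a torus.

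The group $H$ normalizes $W$. If $O$ is untwisted, then $H$ centralizes $W$, so $H_m^0\subset N_G(H)$. Let $T_m$ be the image of $H_m^0$ in $N_G(H)/H$. Then (1) and (2) hold. If $m$ divides $m'$, then $H_{m'}\subset H_m$. Finally, $S$ acts on $O$ through $N_G(H)/H$, is connected, and preserves the fibers of $\phi_{m'}$. This gives (3).
\end{proof}

The next lemma shows that invariant valuations on the base are detected in bounded degree.

\begin{lem}\label{minor}
Let $V\subset R_m$ be a nonzero $G$-submodule, and let $F_V$ be the field generated by the ratios of its elements. Let $w$ be a $G$-invariant valuation of $F_V$. Choose $s_1\in V$ with $w(s/s_1)\geq0$ for all $s\in V$. Then there is a nonzero $s\in R_{(n+1)m}$, which is a polynomial in elements of $V$, such that $w(s/s_1^{n+1})\geq1$.
\end{lem}
\begin{proof}
Let $Z_V\subset\mathbb P(V^*)$ be the closure of the image of $O$, and let $d=\dim Z_V$. Take $z\in V^*$ over a point of the open orbit of $Z_V$. There are $\xi_1,\dots,\xi_d\in\mathfrak g$ such that $z,\xi_1z,\dots,\xi_dz$ are linearly independent. Some maximal minor $Q$ of these vectors is therefore a form of degree $d+1$ in $z$ which does not vanish identically on $Z_V$.

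The form $Q$ vanishes on every orbit of dimension less than $d$. The center of $w$ is a proper $G$-stable subvariety of $Z_V$, so $Q$ vanishes on it. The linear form $s_1$ does not. Take $s=Qs_1^{n-d}$.
\end{proof}

\section{Estimate of log discrepancies}

Assume now that $O$ is untwisted. Put $m_0=N$, and let $m_{i+1}$ be the integer $m'$ which Lemma \ref{complete} attaches to $(n+1)m_i$. The tori $T_{m_0}\supset T_{m_1}\supset\cdots$ have dimension at most $n$. Hence $T_{m_i}=T_{m_{i+1}}$ for some $i\leq n$. We fix such an $i$ and set
$$m=m_i,\qquad m'=m_{i+1},\qquad T=T_m=T_{m'},\qquad F=\mathbb C(X)^T,\qquad\epsilon=1/m_{n+1}.$$
All elements of $V_m$ and of $V_{m'}$ are $T$-invariant, and $F$ is a finite extension of $F_{V_m}$. So far $T$ acts only on $O$. This is enough for Lemma \ref{delta} to apply.

\begin{prop}\label{key}
For every $G$-invariant valuation $w$ of $F$, there is $0\neq s'\in V_{m'}$ with $\ell_w(s')\leq-1$.
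\end{prop}
\begin{proof}
Choose $0\neq s_1\in V_m$ with $\ell_w(s_1)$ minimal. If $\ell_w(s_1)\leq-1$, take $s'=s_1^{m'/m}$.

Suppose that $\ell_w(s_1)\geq0$. The restriction of $w$ to $F_{V_m}$ is nontrivial. Lemma \ref{minor} gives a $T$-invariant $s\in V_{(n+1)m}$ with
$$\ell_w(s)=w(s/s_1^{n+1})+(n+1)\ell_w(s_1)\geq1.$$
By Lemma \ref{complete}, there is $s'\in V_{m'}$ such that $s^qs'$ is lc. The section $s'$ is $T$-invariant because $T=T_{m'}$. So Lemma \ref{delta} (3) gives $q\ell_w(s)+\ell_w(s')\leq0$, and $\ell_w(s')\leq-q$.
\end{proof}

\begin{coro}\label{dichotomy}
Let $E$ be a $G$-stable prime divisor on a normal $G$-equivariant model of $X$. Let $v=\ord_E$, and let $\delta$ be as in Lemma \ref{delta}.
\begin{itemize}
\item[(1)] If $v|_F$ is trivial, then $\delta=0$ and $v=v_\lambda$ for some $\lambda$.
\item[(2)] If $v|_F$ is nontrivial, then $A_X(E)\geq\delta+1/m'$.
\end{itemize}
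\end{coro}
\begin{proof}
(1) Choose $\xi_1,\dots,\xi_n\in\mathfrak g$ which form a basis of the derivations of $\mathbb C(X)$. They are $v$-logarithmic and $T$-invariant. Any $\zeta\in\mathfrak t$ is $T$-invariant too, so $\zeta=\sum f_j\xi_j$ with $f_j\in F$. As $v$ is trivial on $F$, the field $\zeta$ is $v$-logarithmic. Now apply Lemma \ref{delta}.

(2) Let $s'$ be given by Proposition \ref{key} for $w=v|_F$. By \eqref{ell} and \eqref{delta-eq},
$$-m'A_X(E)\leq\ell_v(s')=\ell_w(s')-m'\delta\leq-1-m'\delta.$$
\end{proof}

\begin{prop}\label{acts}
The action of $T$ on $O$ extends to $X$. If $S$ is trivial, then $T$ is central in $\Aut^0(X)$.
\end{prop}
\begin{proof}
Let $E\subset X\setminus O$ be a prime divisor. It is $G$-stable and $A_X(E)=1$. Since $\delta$ is an integer, Corollary \ref{dichotomy} gives $\delta=0$ in both cases. Hence the vector fields in $\mathfrak t$ are regular along $E$. They are thus regular in codimension one, and so on all of $X_{\rm reg}$. Their Lie derivatives preserve the subspace $R_k$ of the rational $T$-module $H^0(O,-kK_O)$. As $T$ is connected, it preserves $R_k$, and it acts on $X=\operatorname{Proj}R$.

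Suppose that $S$ is trivial. Let $T'$ be the identity component of the kernel of $\Aut(X)\to GL(R_m)$. It contains $T$ and fixes an lc section, so it is a torus by Lemma \ref{Ga}. Its general orbits have dimension $\dim T'$ and lie in fibers of $\phi_m$. Therefore $T'=T$. Thus $T$ is a normal torus in $\Aut(X)$, and so it is central in $\Aut^0(X)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{soliton}]
By Lemma \ref{balanced}, $(X,S)$ is $c$-balanced with $c=3(n+1)$. Here $S$ is trivial in Theorem \ref{main}, and is the soliton torus in Theorem \ref{soliton}. Let $T$ be as above. By Proposition \ref{acts}, we may apply Lemma \ref{quotient} to $T$. We get a pair $(Z,B_Z)$ of dimension $d=n-\dim T$, on which $G$ acts.

\emph{Proof of (1).} Let $P$ be a $G$-invariant prime divisor over $Z$. Apply Lemma \ref{quotient} (2) to a power of the section given by Proposition \ref{key}. This yields
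$$A_{Z,B_Z}(P)\geq1/m'\geq\epsilon.$$
On a $G$-equivariant log resolution of $(Z,B_Z)$, the exceptional divisors and the components of $B_Z$ are all $G$-stable. So the crepant boundary has simple normal crossings and coefficients at most $1-\epsilon$. Hence all log discrepancies of $(Z,B_Z)$ are at least $\epsilon$, and Theorem \ref{birkar} (2) applies.

\emph{Proof of (2).} Every divisor with $A_X(E)<1$ appears on a model obtained from a $G$-equivariant log resolution by blowing up strata \cite[Proposition 2.36]{KM}. In particular it is $G$-stable. If $A_X(E)<\epsilon$, then case (2) of Corollary \ref{dichotomy} is excluded. So $\ord_E=v_\lambda$.

\emph{Proof of (3).} Here $S$ is trivial. We first claim that
\begin{align}\label{Lvol}
m^{-d}\leq L^d\leq(cn)^d.
\end{align}
This is clear if $d=0$. The lower bound holds because $R_m\subset R^T$ defines a generically finite map on $Z$. For the upper bound, take $p\in O$. Its image in $Z$ lies in the open orbit, so it is a smooth point. If $\mu^d<L^d$, then for large divisible $k$ some nonzero $s\in R^T_k$ vanishes to order at least $\mu k$ at this point, and hence at $p$. The balanced condition for the blow-up of $p$ gives $\mu<cn$. This proves \eqref{Lvol}.

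Next, apply the balanced condition to $v_\lambda$ and to eigenvectors. It gives $\max_{\Delta_T}\lambda\leq-(c-1)\min_{\Delta_T}\lambda$ for all $\lambda$, that is,
\begin{align}\label{symm}
-\Delta_T\subset(c-1)\Delta_T.
\end{align}

Let $\square$ be the Okounkov body of Section \ref{weighted} for the torus $T$, and let $\square_y$ be its slice over $y\in\Delta_T$. The origin is interior to $\Delta_T$, so $\square_0$ is the Okounkov body of $R^T$ \cite[Proposition A.1]{LM}. Thus $|\square_0|=L^d/d!$. By the Brunn-Minkowski inequality, $|\square_y|^{1/d}$ is concave when $d>0$. Hence $|\square_y|\geq2^{-d}|\square_0|$ on $\frac12\Delta_T$. By \eqref{symm}, $0$ is a convex combination of $y$, with weight $1/c$, and another point of $\Delta_T$. Hence $|\square_y|\leq c^d|\square_0|$ on $\Delta_T$. Integrating over $y$, we get
$$2^{-n}\,|\square_0|\,|\Delta_T|\leq\frac{(-K_X)^n}{n!}\leq c^d\,|\square_0|\,|\Delta_T|.$$
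Together with \eqref{Lvol}, this proves (3).
\end{proof}

\section{Application to spherical varieties and to twisted orbits}

\subsection{The finiteness result}

\begin{proof}[Proof of Corollary \ref{finite}]
The torus $T$ of Theorem \ref{main} is trivial. Hence $X=X\git T\in\mathcal Z_n$, and all log discrepancies of $X$ are at least $\epsilon$. By \cite[Theorem 4.2]{AB}, there are only finitely many $n$-dimensional spherical $\mathbb Q$-Fano varieties with this property.
\end{proof}

The constants above come from Theorem \ref{birkar} and are not explicit. When $\mathfrak h$ is self-normalizing, the wedge sections suffice and the bounds become explicit. This case includes every spherical space with $N_G(H)/H$ finite, since then $N_G(H^0)=N_G(H)$.

\begin{prop}\label{explicit}
Let $X$ be a K-semistable almost homogeneous $\mathbb Q$-Fano variety, and suppose that $N_G(H^0)/H^0$ is finite. Then $(-K_X)^n\geq1$, and all log discrepancies of $X$ are at least $\frac1{n(n+1)}$. If $O$ is moreover spherical, then it has only finitely many K-semistable $\mathbb Q$-Fano compactifications, up to equivariant isomorphism.
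\end{prop}
\begin{proof}
Let $V\subset R_1$ be the span of the wedge sections. It defines the map $O\to G/N_G(H^0)$, which is finite. So $(-K_X)^n\geq1$.

Let $v=\ord_E$, with $E$ a $G$-stable divisor on an equivariant model. The fields in $\mathfrak g$ are $v$-logarithmic, so $\ell_v\geq0$ on $V$. Let $s\in R_{n+1}$ and $s_1$ be as in Lemma \ref{minor}. By \eqref{ell} and $\alpha(X)\geq\frac1{n+1}$ \cite[Theorem 3.5]{FO}, we have
\begin{align}\label{expl}
1\leq v(s/s_1^{n+1})\leq\ell_v(s)\leq n(n+1)A_X(v).
\end{align}
Since divisors with $A_X<1$ are $G$-stable, this gives the second assertion.

Suppose that $O$ is spherical. The variety $Z_V$ depends only on $O$. Fix a smooth complete toroidal embedding $Y$ of $O$ dominating $Z_V$, with reduced boundary $\partial Y$. The minor $s$ vanishes outside the open orbit of $Z_V$. So \eqref{expl} gives $v(\partial Y)\leq n(n+1)$ for each boundary divisor $v$ of $X$. Invariant valuations are monomial with respect to $\partial Y$, so only finitely many of them satisfy this bound. Finally, $X$ is determined by its set of boundary divisors, because $R_k$ consists of $0$ and the $s\in H^0(O,-kK_O)$ with $\ell_v(s)\geq-k$ for each of them.
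\end{proof}

For a semisimple group viewed as a bi-homogeneous space, $N_G(H)/H$ is its center. So Theorem \ref{LL} is a special case of Proposition \ref{explicit}.

\subsection{Twisted orbits}
By Remark \ref{sharp} (c), the torus need not act on $X$ when $O$ is twisted. It still appears as the fiber of a fibration over a bounded base.

\begin{prop}\label{twisted}
Let $X$ be any $n$-dimensional K-semistable almost homogeneous $\mathbb Q$-Fano variety. Put $c=3(n+1)$ and $N=N(n,c)$. The connected components of the fibers of $|-NK_X|$ in $O$ are tori. The closure of the image has degree at most $(cnN)^n$. Every prime divisor $E$ over $X$ with $A_X(E)\leq\frac1{c(n+1)N}$ dominates this image.
\end{prop}
\begin{proof}
Take $S$ trivial. By Proposition \ref{tori}, each component is a quotient of the torus $H_N^0/H^0$ by a finite subgroup. The degree bound follows from the multiplicity argument used for \eqref{Lvol}.

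The divisor $E$ is $G$-stable, since $A_X(E)<1$. If it does not dominate the image, then Lemma \ref{minor} gives $s\in R_{(n+1)N}$ with $\ord_E(D_s)\geq1$. The balanced condition then gives $1<c(n+1)NA_X(E)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V. Alexeev and M. Brion, \textit{Boundedness of spherical Fano varieties}, The Fano Conference, Univ. Torino, 2004, 69--80; arXiv:math/0301196.

\bibitem{Ber} R. Berman, \textit{K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler-Einstein metrics}, Invent. Math., \textbf{203} (2016), 973--1025.

\bibitem{Bir1} C. Birkar, \textit{Anti-pluricanonical systems on Fano varieties}, Ann. of Math., \textbf{190} (2019), 345--463.

\bibitem{Bir2} C. Birkar, \textit{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math., \textbf{193} (2021), 347--405.

\bibitem{BJ} H. Blum and M. Jonsson, \textit{Thresholds, valuations, and K-stability}, Adv. Math., \textbf{365} (2020), 107062.

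\bibitem{BC} S. Boucksom and H. Chen, \textit{Okounkov bodies of filtered linear series}, Compos. Math., \textbf{147} (2011), 1205--1229.

\bibitem{BGLM} L. Braun, D. Greb, K. Langlois and J. Moraga, \textit{Reductive quotients of klt singularities}, Invent. Math., \textbf{237} (2024), 1643--1682.

\bibitem{Bri} M. Brion, \textit{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra, \textbf{134} (1990), 115--143.

\bibitem{BP} M. Brion and F. Pauer, \textit{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv., \textbf{62} (1987), 265--285.

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \textit{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc., \textbf{5} (1992), 327--372.

\bibitem{CPS} I. Cheltsov, J. Park and C. Shramov, \textit{Exceptional del Pezzo hypersurfaces}, J. Geom. Anal., \textbf{20} (2010), 787--816.

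\bibitem{Del} T. Delcroix, \textit{K\"ahler-Einstein metrics on group compactifications}, Geom. Funct. Anal., \textbf{27} (2017), 78--129.

\bibitem{FO} K. Fujita and Y. Odaka, \textit{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J., \textbf{70} (2018), 511--521.

\bibitem{HL} J. Han and C. Li, \textit{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math., \textbf{76} (2023), 1793--1867.

\bibitem{Hu} F. Hu, \textit{The dimension of automorphism groups of algebraic varieties with pseudo-effective log canonical divisors}, Proc. Amer. Math. Soc., \textbf{146} (2018), 1879--1893.

\bibitem{Jia} C. Jiang, \textit{Boundedness of $\mathbb Q$-Fano varieties with degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er., \textbf{53} (2020), 1235--1248.

\bibitem{JK} J. Johnson and J. Koll\'ar, \textit{K\"ahler-Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier, \textbf{51} (2001), 69--79.

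\bibitem{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{LM} R. Lazarsfeld and M. Musta\c t\u a, \textit{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er., \textbf{42} (2009), 783--835.

\bibitem{LL} Y. Li and Z. Li, \textit{Finiteness of $\mathbb Q$-Fano compactifications of semisimple group with K\"ahler-Einstein metrics}, arXiv:2006.01998.

\bibitem{LTZ} Y. Li, G. Tian and X. Zhu, \textit{Singular K\"ahler-Einstein metrics on $\mathbb Q$-Fano compactifications of Lie groups}, arXiv:2001.11320.

\end{thebibliography}
\end{document}
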